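\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{{\bf R}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\diver}{{\rm div}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cE}{{\cal E}}

\title{The $L^p$ Rellich inequality with distance to the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the inequality $\int_\Omega|\Delta u|^p\geq c\int_\Omega|u|^pd^{-2p}$, where $d$ is the distance to $\partial\Omega$. Its best constant has been known only for $p=2$. We prove that the one-dimensional constant is the best constant of a half-space for $1<p\leq(5+\sqrt{33})/4$. In an explicit range of exponents $p>2$ we obtain this constant for all weakly mean convex domains, together with an optimal series of remainder terms. On the other hand, for $p\geq 100$ the inequality with the one-dimensional constant is false in every convex domain of dimension at least two.

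\medskip
\noindent {\bf AMS Subject Classification:} 26D10 (35A23, 35J30, 47A63)\newline
{\bf Keywords:} Rellich inequality, best constant, distance to the boundary, Hardy operator
\end{abstract}

\section{Introduction}

On the half-line, Rellich's inequality reads
\begin{equation}
\int_0^\infty|u''|^pdt\geq Q^p\int_0^\infty\frac{|u|^p}{t^{2p}}dt\,,\qquad Q=\frac{(p-1)(2p-1)}{p^2}\,,
\label{one}
\end{equation}
for $p>1$ and $u\in C_c^\infty(0,\infty)$, and the constant cannot be increased. For a domain $\Omega\subset\R^N$ and $d(x)=\dist(x,\partial\Omega)$, the natural counterpart of (\ref{one}) is
\begin{equation}
\int_\Omega|\Delta u|^pdx\geq Q^p\int_\Omega\frac{|u|^p}{d^{2p}}dx\,,\qquad u\in C_c^\infty(\Omega).
\label{conj}
\end{equation}
Owen \cite{O} proved (\ref{conj}) for convex domains when $p=2$.

If the distance is taken from a point and $N>2p$, the sharp $L^p$ inequality is due to Davies and Hinz \cite{DH}. Barbatis and Tertikas \cite{BT} extended it to surfaces of codimension $k>2p$ and added an optimal series of logarithmic terms. For the boundary, that is for $k=1$, they obtained such a series when $p=2$. They also showed, for every $p$, that no constant larger than $Q^p$ is possible in (\ref{conj}).

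The validity of (\ref{conj}) for $p\neq2$ in a smooth bounded convex domain was raised by Barbatis in \cite{B1}. His review \cite[Problem 3]{B2} records that the best constant is unknown even for a half-space. The available lower bounds \cite{EE,B2,CR} rely on the Calder\'on--Zygmund inequality and are not sharp. Cazacu and Rugin\u{a} \cite{CR} found the sharp constant in the related inequality $\int|D^2u|^p\geq c\int|\nabla u|^pd^{-p}$, leaving open the same question for $\Delta u$.

In this paper we show that the answer depends on $p$. Inequality (\ref{conj}) is true in certain ranges of exponents other than $2$, but it is false when $p$ is large.

\bigskip
\noindent{\bf\large Statement of results}
\medskip

Throughout, $N\geq2$, $\Omega\neq\R^N$ is a domain and functions are real-valued. We write $x=(x',t)\in\R^{N-1}\times\R$ and $\R^N_+=\{t>0\}$. We set
\[
\kappa=\frac{p-1}{p}\,,\qquad a=\frac{2p-1}{p}=1+\kappa\,,
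\]
so that $Q=\kappa a$. The best constant is denoted by
\[
R_p(\Omega)=\inf_{0\neq u\in C_c^\infty(\Omega)}\frac{\int_\Omega|\Delta u|^pdx}{\int_\Omega|u|^pd^{-2p}dx}\,.
\]

\begin{theorem}\label{thm:half}
{\bf (Rellich inequality in a half-space)} In every dimension:

{\rm (i)} if $1<p\leq(5+\sqrt{33})/4=2.686\ldots$, then $R_p(\R^N_+)=Q^p$;

{\rm (ii)} for all $p>1$,
\[
\Big(\frac{p+1}{5p-1}\Big)^pQ^p\leq R_p(\R^N_+)\leq Q^p.
\]
\end{theorem}

A domain is called {\em weakly mean convex} if $\Delta d\leq0$ in $\Omega$ in the sense of distributions. Every convex domain has this property. For bounded $C^2$ domains it means that the mean curvature of the boundary is non-negative \cite{LLL}. As in \cite{BFT,BT}, we put
\[
X_1(s)=(1-\log s)^{-1},\qquad X_{i+1}(s)=X_1(X_i(s)),\qquad 0<s\leq1.
\]
We also define
\[
p_N=\frac32+\frac12\sqrt{\frac{N+7}{N-1}}\,.
\]
Thus $p_2=3$, $p_3=2.618\ldots$, and $p_N>2$ for every $N$.

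\begin{theorem}\label{thm:convex}
{\bf (improved Rellich inequality)} Let $\Omega$ be weakly mean convex and let $2\leq p\leq p_N$. Then for all $u\in C_c^\infty(\Omega)$,
\begin{equation}
\int_\Omega|\Delta u|^pdx\geq\kappa^p\int_\Omega\frac{|\nabla u|^p}{d^p}dx\geq Q^p\int_\Omega\frac{|u|^p}{d^{2p}}dx\,.
\label{plain}
\end{equation}
Assume in addition that $p<p_N$ and that $d$ is bounded. Then there is $D_0\geq\sup_\Omega d$ such that for all $D\geq D_0$ and $u\in C_c^\infty(\Omega)$,
\begin{align}
\int_\Omega|\Delta u|^pdx&\geq\kappa^p\int_\Omega\frac{|\nabla u|^p}{d^p}dx+\frac{p-1}{2p}\kappa^{p-2}\sum_{i=1}^\infty\int_\Omega\frac{|\nabla u|^p}{d^p}X_1^2\cdots X_i^2\,dx\,,
\label{ser1}\\
\int_\Omega|\Delta u|^pdx&\geq Q^p\int_\Omega\frac{|u|^p}{d^{2p}}dx+G\sum_{i=1}^\infty\int_\Omega\frac{|u|^p}{d^{2p}}X_1^2\cdots X_i^2\,dx\,,
\label{ser2}
\end{align}
where $X_j=X_j(d(x)/D)$ and $G=\frac{p-1}{2p^3}Q^{p-2}\{(p-1)^2+(2p-1)^2\}$.
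\end{theorem}

For $p=2$, inequalities (\ref{ser1}) and (\ref{ser2}) are those of \cite[Theorem 3]{BT}. For $p>2$, (\ref{ser2}) is the inequality of \cite[Theorem 2]{BT} in the excluded case $k=1$.

The constants in (\ref{plain}) are sharp for every convex domain, by Lemma \ref{lem:blow} below and Theorem \ref{thm:half}(ii). When $\partial\Omega$ is piecewise smooth, \cite[Theorem 4]{BT} shows that (\ref{ser2}) is optimal term by term: neither $Q^p$ nor the coefficient of the $m$-th term can be increased if the preceding terms are kept.

Our last result shows that some upper bound on $p$ is necessary in Theorem \ref{thm:half}(i) and in Theorem \ref{thm:convex}.

\begin{theorem}\label{thm:fail}
{\bf (failure for large $p$)} Suppose that $\Omega$ is convex, or that near some boundary point it is the region above a $C^1$ graph. Then for $p\geq10$,
\[
R_p(\Omega)\leq1200\,(1.075)^{-p}\,Q^p.
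\]
In particular, {\rm(\ref{conj})} is false for every $p\geq100$.
\end{theorem}

This answers the question of \cite{B1} in the negative. We do not determine the exact set of exponents for which (\ref{conj}) holds. The remaining cases are listed at the end of the paper.

\section{The Rellich inequality in a half-space}

In this section integrals are over $\R^N_+$ and $\|\cdot\|$ is the norm of $L^p(\R^N_+)$. We fix $u\in C_c^\infty(\R^N_+)$ and put $f=\Delta u$.

The one-dimensional Hardy inequalities give
\begin{equation}
\kappa\|\omega/t\|\leq\|\omega_t\|\,,\qquad a\|\omega/t^2\|\leq\|\omega_t/t\|
\label{hardy}
\end{equation}
for every smooth $\omega$ that vanishes near $t=0$. For $n=1,2$ we define
\[
\cH_ng(x',t)=t^{-n}\int_0^ts^{n-1}g(x',s)\,ds\,.
\]
The second inequality in (\ref{hardy}) gives $\|\cH_2g\|\leq\|g\|/a$.

For the Hardy operator $\cH_1$ we use a theorem of Ba\~nuelos and Janakiraman \cite{BJ} (see also \cite{BO,S}): {\em if $1<p\leq2$, the norm of $\cH_1-I$ on $L^p(0,\infty)$ equals $1/(p-1)$.} Integrating in $x'$ we get
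\begin{equation}
\|\cH_1g-g\|\leq\frac{1}{p-1}\|g\|\,,\qquad1<p\leq2.
\label{bj}
\end{equation}

We shall also use the identity
\begin{equation}
t^{2-\sigma}\Delta(t^\sigma v)=t^2\Delta v+2\sigma tv_t+\sigma(\sigma-1)v\,,\qquad\sigma\in\R.
\label{gs}
\end{equation}
The idea of the proof is to pass from $\Delta$ to an operator $\Delta-\lambda/t^2$, which can be estimated by testing with a power of the solution. The identities (\ref{int1}) and (\ref{int2}) that achieve this are instances of the classical Darboux transformation.

\begin{lemma}\label{lem:int}
Let $p>1$, $n\in\{1,2\}$ and $z=u-(2n-1)\cH_nu$. Then
\[
(4n-2-Q)\,\|z/t^2\|\leq\|(2n-1)\cH_nf-f\|\,.
\]
\end{lemma}
{\em Proof.} Let $\omega=\cH_nu$. Then $t\omega_t=u-n\omega$, and hence
\[
\omega_{tt}=\frac{u_t}{t}-(n+1)\frac{u-n\omega}{t^2}\,.
\]
On the other hand, $\cH_1u_{tt}=u_t/t$ and $\cH_2u_{tt}=u_t/t-u/t^2$. In both cases $\omega_{tt}=\cH_nu_{tt}-2z/t^2$. Since $\cH_n$ commutes with derivatives in $x'$, we have $\Delta\omega=\cH_nf-2z/t^2$, that is,
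\begin{equation}
-\Delta z+\frac{4n-2}{t^2}z=(2n-1)\cH_nf-f=:g\,.
\label{int1}
\end{equation}

Put $v=t^{-a}z$. This function vanishes for small $t$ and for large $|x'|$. For large $t$ it equals $t^{-n-a}$ times a smooth function of $x'$. By (\ref{gs}) and the relation $a(a-1)=Q$,
\[
-t^2\Delta v-2atv_t+(4n-2-Q)v=t^{2-a}g\,.
\]
We multiply by $\Phi'(v)/t$, where $\Phi(s)=(s^2+\epsilon)^{p/2}$, and integrate. The decay of $v$ justifies the relations
\[
\int\Phi'(v)v_t\,dx=0\,,\qquad-\int t\,\Phi'(v)\Delta v\,dx=\int t\,\Phi''(v)|\nabla v|^2dx\geq0\,.
\]
Letting $\epsilon\to0$ and applying H\"older's inequality, we find
\[
(4n-2-Q)\int\frac{|v|^p}{t}dx\leq\int t^{-\kappa}|v|^{p-1}|g|\,dx\leq\|g\|\Big(\int\frac{|v|^p}{t}dx\Big)^{\frac{p-1}{p}}.
\]
Since $|v|^p/t=|z|^p/t^{2p}$, the lemma follows. $\hfill\Box$

\medskip
{\em Proof of Theorem \ref{thm:half}.} The bound $R_p(\R^N_+)\leq Q^p$ follows from the sharpness of (\ref{one}), by using test functions $\varphi(x'/L)g(t)$ and letting $L\to\infty$. It remains to prove the lower bounds.

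\smallskip
{\em The case $1<p\leq2$.} Take $n=1$ in Lemma \ref{lem:int} and let $\omega=\cH_1u$. Then $u=z+\omega$ and $\omega_t=z/t$, so (\ref{hardy}) gives
\[
\|u/t^2\|\leq\frac{a+1}{a}\|z/t^2\|\,.
\]
Now $2-Q=(2-a)(1+a)=(a+1)/p$. Therefore Lemma \ref{lem:int} and (\ref{bj}) yield
\[
\|u/t^2\|\leq\frac pa\|\cH_1f-f\|\leq\frac{p}{a(p-1)}\|f\|=\frac1Q\|f\|\,.
\]

\smallskip
{\em The case $2\leq p\leq(5+\sqrt{33})/4$.} This time let $z=u_t-u/t\in C_c^\infty(\R^N_+)$. Since $\Delta(u/t)=f/t-2z/t^2$, we have
\begin{equation}
-\Delta z+\frac{2}{t^2}z=\frac ft-f_t\,.
\label{int2}
\end{equation}
Put $v=t^{-\kappa}z$, $g=t^{1/p}f$ and $b=(p+1)/p$. By (\ref{gs}), equation (\ref{int2}) becomes
\[
-t^2\Delta v-2\kappa tv_t+ab\,v=bg-tg_t\,.
\]
We multiply by $|v|^{p-2}v/t$, integrate by parts, and use $\int|v|^{p-2}vv_t\,dx=0$. Writing $r=g-av$ we obtain
\begin{align*}
0&=\int|v|^{p-2}\Big\{b\,vr+(p-1)\big(r\,tv_t-t^2|\nabla v|^2\big)\Big\}\frac{dx}{t}\\
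&\leq\int|v|^{p-2}\Big\{b\,vr+\frac{p-1}{4}r^2\Big\}\frac{dx}{t}\,.
\end{align*}
The assumption on $p$ gives $2p^2-5p-1\leq0$, which is the same as $(p-1)/4\leq b/(2a)$. The last expression in braces is thus at most
\[
\frac{b}{2a}(2avr+r^2)=\frac{b}{2a}(g^2-a^2v^2).
\]
Hence $a^2\int|v|^pt^{-1}dx\leq\int|v|^{p-2}g^2t^{-1}dx$. Since $|v|^p/t=|z/t|^p$ and $|g|^p/t=|f|^p$, H\"older's inequality gives $a\|z/t\|\leq\|f\|$. Finally $z/t=(u/t)_t$, so by (\ref{hardy}),
\[
Q\|u/t^2\|\leq a\|z/t\|\leq\|f\|\,.
\]
This completes the proof of (i).

\smallskip
{\em General $p$.} Take $n=2$ in Lemma \ref{lem:int} and let $\omega=\cH_2u$. Then $u=z+3\omega$ and $(\omega/t)_t=z/t^2$. By (\ref{hardy}),
\[
\|u/t^2\|\leq\Big(1+\frac3\kappa\Big)\|z/t^2\|=\frac{a+2}{\kappa}\|z/t^2\|\,.
\]
Moreover $6-Q=(3-a)(2+a)$ and $\|3\cH_2f-f\|\leq(1+3/a)\|f\|$. We conclude that
\[
Q\|u/t^2\|\leq\frac{3+a}{3-a}\|f\|=\frac{5p-1}{p+1}\|f\|\,,
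\]
which is the lower bound in (ii). $\hfill\Box$

\section{The improved Rellich inequality}

In this section $\Omega$ is weakly mean convex and $p\geq2$. We write $e=\nabla d$, so that $|e|=1$ almost everywhere. After mollification, the condition $\Delta d\leq0$ gives
\begin{equation}
\int_\Omega e\cdot\nabla\varphi\,dx\geq0
\label{wmc}
\end{equation}
for every non-negative Lipschitz function $\varphi$ with compact support in $\Omega$.

Given positive $C^1$ functions $\psi$ and $w$ on an interval containing $d(\Omega)$, we set
\[
W[\psi,w]=-(\psi w^{p-1})'-(p-1)\psi w^p.
\]
Under an integral over $\Omega$, such functions are evaluated at $d(x)$. Taking $\varphi=\psi w^{p-1}|u|^p$ in (\ref{wmc}) and using Young's inequality, we get the standard Hardy inequality
\begin{equation}
\int_\Omega\psi|\nabla u|^pdx\geq\int_\Omega W[\psi,w]\,|u|^pdx\,,\qquad u\in C_c^\infty(\Omega).
\label{wh}
\end{equation}

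The next lemma says that, under an additional condition, the potential $W[1,w]$ can also be used between $\Delta u$ and $\nabla u$. Its proof uses the divergence of the field $|\nabla u|^{p-2}(\Delta u\nabla u-D^2u\nabla u)$, which is familiar from second-order estimates for the $p$-Laplacian \cite{CM,BCDM}. We set
\[
\mu=p-1+\frac{1}{N-1}\,.
\]
Note that $\mu\leq p$.

\begin{lemma}\label{lem:boch}
Let $w$ and $\ell$ be positive $C^1$ functions on an interval containing $d(\Omega)$ such that
\begin{equation}
\ell'+pw\ell=pw^{p-1},\qquad\ell\leq\frac{2\mu}{p}w^{p-2}.
\label{ell}
\end{equation}
Then for all $u\in C_c^\infty(\Omega)$,
\[
\int_\Omega|\Delta u|^pdx\geq\int_\Omega W[1,w]\,|\nabla u|^pdx\,.
\]
\end{lemma}
{\em Proof.} Let $f=\Delta u$, $\rho=|\nabla u|$ and $A=f\nabla u-D^2u\nabla u$. Since $p\geq2$, both $\rho^{p-2}A$ and $\rho^p$ are $C^1$ with compact support. By (\ref{wmc}), the function
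\[
S=\diver\big(\ell\rho^{p-2}A\big)+e\cdot\nabla\big(w^{p-1}\rho^p\big)
\]
has a non-negative integral. It is therefore enough to show that
\begin{equation}
S\leq|f|^p-W[1,w]\rho^p\qquad\mbox{a.e. in }\Omega.
\label{pt}
\end{equation}
On the set $\{\rho=0\}$ we have $D^2u=0$ a.e., and both sides of (\ref{pt}) vanish a.e.

Where $\rho>0$, let $\nu=\nabla u/\rho$ and write
\[
\nabla\rho=D^2u\,\nu=\alpha\nu+\xi\,,\qquad\xi\perp\nu\,.
\]
Let $\beta=f-\alpha$. This is the trace of the restriction of $D^2u$ to $\nu^\perp$, so
\[
|D^2u|^2\geq\alpha^2+2|\xi|^2+\frac{\beta^2}{N-1}\,.
\]
We have $A=\rho(\beta\nu-\xi)$ and $\diver A=f^2-|D^2u|^2$. It follows that
\begin{align*}
\diver(\rho^{p-2}A)&=\rho^{p-2}\big\{f^2-|D^2u|^2+(p-2)(\alpha\beta-|\xi|^2)\big\}\\
&\leq\rho^{p-2}\big\{pf\beta-\mu\beta^2-p|\xi|^2\big\}.
\end{align*}
Since $\nabla\rho=f\nu-(\beta\nu-\xi)$, the other terms of $S$ add up to
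\[
(\ell'-pw^{p-1})\rho^{p-1}(\beta\nu-\xi)\cdot e+pw^{p-1}\rho^{p-1}f\,\nu\cdot e+(w^{p-1})'\rho^p.
\]
Put $y=w\rho$ and $c=\nu\cdot e$. The differential equation in (\ref{ell}) gives
\[
S\leq\ell\rho^{p-2}\big\{p\beta(f-yc)-\mu\beta^2+py\,\xi\cdot e-p|\xi|^2\big\}+py^{p-1}fc+(w^{p-1})'\rho^p.
\]
Now $|\xi\cdot e|\leq|\xi|\sqrt{1-c^2}$. Maximizing in $\beta$ and $|\xi|$ and using $\mu\leq p$, we see that the expression in braces is at most
\[
\frac{p^2}{4\mu}(f-yc)^2+\frac p4y^2(1-c^2)\leq\frac{p^2}{4\mu}(f^2-2fyc+y^2).
\]
The right-hand side is non-negative, so the inequality in (\ref{ell}) applies. The terms containing $c$ then cancel, and we are left with
\[
S\leq\frac p2y^{p-2}f^2+\frac p2y^p+(w^{p-1})'\rho^p.
\]
By Young's inequality, $\frac p2y^{p-2}f^2\leq|f|^p+\frac{p-2}{2}y^p$. This proves (\ref{pt}). $\hfill\Box$

\medskip
To produce the series we choose $w$ as in \cite{BFT} and \cite[Theorem 1]{BT}. We include the computation, since we also need a bound on $w$ itself. Let
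\[
\eta_m=\sum_{i=1}^mX_1\cdots X_i\,,\qquad\zeta_m=\sum_{i=1}^mX_1^2\cdots X_i^2\,.
\]
The series $\eta_\infty$ converges on $(0,1)$, see \cite{BFT}. By dominated convergence $\eta_\infty(s)\to0$ as $s\to0$. Since $\eta_\infty=X_1(1+\eta_\infty\circ X_1)$, we have $\eta_m\leq2X_1$ for small $s$, uniformly in $m$. For such $s$,
\begin{equation}
\eta_m^2/4\leq\zeta_m\leq\eta_m^2\,.
\label{comp}
\end{equation}
The rule $sX_i'=X_1\cdots X_{i-1}X_i^2$ gives
\begin{equation}
s\eta_m'=\tfrac12(\eta_m^2+\zeta_m)\,,\qquad0\leq s\zeta_m'\leq2\eta_m\zeta_m\,.
\label{der}
\end{equation}

\begin{lemma}\label{lem:ser}
Let $\sigma,\gamma\geq0$, $\delta,\epsilon>0$ and $h=(p-1+\sigma)/p$. There is $D_0\geq\delta$ with the following property. For all $D\geq D_0$ and $m\geq1$ there is a smooth positive function $w$ on $(0,\delta]$ such that $|tw(t)-h|\leq\epsilon$ and
\[
W\big[t^{-\sigma}(1+\gamma\zeta_m),w\big]\geq t^{-p-\sigma}\Big\{h^p+\Big(\frac{p-1}{2p}h^{p-2}+\gamma h^p\Big)\zeta_m\Big\},
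\]
where $\zeta_m=\zeta_m(t/D)$.
\end{lemma}
{\em Proof.} Write $\eta=\eta_m(t/D)$ and $\zeta=\zeta_m(t/D)$. Take $w=k/t$ with
\[
k=h-\frac\eta p-B\eta^2,
\]
where $B>0$ will be fixed below. Once $B$ is fixed, $\eta$ and $B\eta$ can be made as small as we wish, uniformly in $m$ and $t\leq\delta$, by taking $D$ large. With $P(k)=phk^{p-1}-(p-1)k^p$ we have
\[
t^{p+\sigma}W=(1+\gamma\zeta)\big\{P(k)-(p-1)k^{p-2}tk'\big\}-\gamma k^{p-1}t\zeta'.
\]
Here $P(h)=h^p$, $P'(h)=0$ and $P''(h)=-p(p-1)h^{p-2}$.

Let $\cE$ stand for any quantity bounded in absolute value by $C\eta^3+C_B\eta^4$, where $C$ depends only on $p,\sigma,\gamma$, and $C_B$ may also depend on $B$. Taylor's formula, (\ref{comp}) and (\ref{der}) give $k^{p-1}t\zeta'=\cE$ and
\begin{align*}
P(k)&=h^p-(p-1)h^{p-2}\Big(\frac{\eta^2}{2p}+B\eta^3\Big)+\cE\,,\\
-k^{p-2}tk'&=h^{p-2}\Big(\frac{\eta^2+\zeta}{2p}+B\eta^3+B\eta\zeta\Big)+\cE\,.
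\end{align*}
Therefore
\[
t^{p+\sigma}W=h^p+\Big(\frac{p-1}{2p}h^{p-2}+\gamma h^p\Big)\zeta+(p-1)h^{p-2}B\eta\zeta+\cE\,.
\]
By (\ref{comp}), $\eta\zeta\geq\eta^3/4$. Fix $B$ so that $(p-1)h^{p-2}B>4C$. For large $D$ the sum of the last two terms is then non-negative, $k>0$ and $|k-h|\leq\epsilon$. $\hfill\Box$

\medskip
{\em Proof of Theorem \ref{thm:convex}.} For $p\geq2$, the condition $p\leq p_N$ is equivalent to $(p-1)(p-2)\leq2/(N-1)$, that is, to
\begin{equation}
p\kappa\leq\frac{2\mu}{p}\,.
\label{range}
\end{equation}
Hence $w=\kappa/t$ and $\ell=p\kappa^{p-1}t^{2-p}$ satisfy (\ref{ell}). Since $W[1,\kappa/t]=\kappa^pt^{-p}$, Lemma \ref{lem:boch} gives the first inequality in (\ref{plain}). The second follows from (\ref{wh}), because $W[t^{-p},a/t]=a^pt^{-2p}$.

Now suppose that $p<p_N$ and that $\delta=\sup_\Omega d$ is finite. Then (\ref{range}) is strict, so we can choose $0<\epsilon<1/p$ such that
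\[
\frac{p(\kappa+\epsilon)^{p-1}}{1-p\epsilon}\leq\frac{2\mu}{p}(\kappa-\epsilon)^{p-2}.
\]
Let $w$ be the function given by Lemma \ref{lem:ser} for $\sigma=\gamma=0$, so that $h=\kappa$. Define
\[
\ell(t)=p\int_0^tw(s)^{p-1}\exp\Big(-p\int_s^tw(r)\,dr\Big)ds\,.
\]
This function solves the differential equation in (\ref{ell}). Since $|tw-\kappa|\leq\epsilon$,
\begin{align*}
\ell(t)&\leq p(\kappa+\epsilon)^{p-1}\int_0^ts^{1-p}\Big(\frac st\Big)^{p-1-p\epsilon}ds\\
&=\frac{p(\kappa+\epsilon)^{p-1}}{1-p\epsilon}\,t^{2-p}\leq\frac{2\mu}{p}w(t)^{p-2}.
\end{align*}
Thus Lemma \ref{lem:boch} applies and yields
\begin{equation}
\int_\Omega|\Delta u|^pdx\geq\kappa^p\int_\Omega(1+\gamma_0\zeta_m)\frac{|\nabla u|^p}{d^p}dx\,,\qquad\gamma_0=\frac{p-1}{2p\kappa^2}\,.
\label{step}
\end{equation}

Next we use (\ref{wh}) with the function given by Lemma \ref{lem:ser} for $\sigma=p$ and $\gamma=\gamma_0$, so that $h=a$. The right-hand side of (\ref{step}) is then at least
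\[
\int_\Omega\Big\{Q^p+\frac{p-1}{2p}Q^{p-2}(\kappa^2+a^2)\zeta_m\Big\}\frac{|u|^p}{d^{2p}}dx\,,
\]
and the coefficient of $\zeta_m$ equals $G$. As $D_0$ does not depend on $m$, we may let $m\to\infty$ to obtain (\ref{ser1}) and (\ref{ser2}). $\hfill\Box$

\section{Failure of the inequality for large $p$}

We first reduce Theorem \ref{thm:fail} to the case of a half-space.

\begin{lemma}\label{lem:blow}
If $\Omega$ is as in Theorem \ref{thm:fail}, then $R_p(\Omega)\leq R_p(\R^N_+)$ for all $p>1$.
\end{lemma}
{\em Proof.} Let $u\in C_c^\infty(\R^N_+)$ and $u_\epsilon(x)=u(x/\epsilon)$. The Rellich quotient of $u_\epsilon$ in $\R^N_+$ does not depend on $\epsilon$.

If $\Omega$ is convex, choose an open ball in $\Omega$ that touches $\partial\Omega$. We may assume that it does so at the origin, with inner normal in the direction of the $t$-axis. Then $\Omega\subset\R^N_+$, so $d\leq t$ in $\Omega$. For small $\epsilon$ the support of $u_\epsilon$ lies in the ball, and the claim follows.

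In the case of a $C^1$ graph, we place the origin on the graph so that $\{t=0\}$ is the tangent plane and $\Omega$ lies above the graph. Then $u_\epsilon\in C_c^\infty(\Omega)$ for small $\epsilon$, and $d(\epsilon x)/\epsilon\to t$ uniformly on the support of $u$. $\hfill\Box$

\medskip
In one dimension, the conditions $u(0)=u'(0)=0$ and $|u''|\leq1$ imply $|u|\leq t^2/2$. This is the limit of (\ref{one}) as $p\to\infty$. The following construction shows that an oscillation parallel to the boundary can push $u$ above $t^2/2$.

\medskip
{\em Proof of Theorem \ref{thm:fail}.} By Lemma \ref{lem:blow} we may assume that $\Omega=\R^N_+$.

\smallskip
{\em Step 1: a periodic function.} Let
\[
t_1=\log\tfrac54\,,\qquad t_2=\log\tfrac92\,,\qquad t_3=\log45\,,
\]
and let $f_0={\bf 1}_{(t_1,t_2)}$ and $f_1={\bf 1}_{(0,t_1)}-{\bf 1}_{(t_2,t_3)}$. For $t>0$ define
\[
u_0(t)=\int_0^t(t-s)f_0(s)\,ds\,,\qquad u_1(t)=\int_0^t\sinh(t-s)f_1(s)\,ds\,.
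\]
Set $U(x)=u_0(t)+u_1(t)\cos x_1$ for $t>0$, and $U=0$ for $t\leq0$. Then $U\in W^{2,\infty}_{\rm loc}(\R^N)$ and
\[
\Delta U=f_0(t)+f_1(t)\cos x_1\,.
\]
The points $t_j$ were chosen so that
\[
\int_0^\infty e^{-s}f_1(s)\,ds=\Big(1-\frac45\Big)-\Big(\frac29-\frac1{45}\Big)=0\,.
\]
Consequently $u_1$ is a multiple of $e^{-t}$ for $t>t_3$. Since $u_0$ is affine there, $U=O(t)$ and $\nabla U=O(1)$ as $t\to\infty$.

\smallskip
{\em Step 2: $U$ can be used as a test function.} Let $\langle\cdot\rangle$ denote the mean over a period in $x_1$. We claim that
\begin{equation}
R_p(\R^N_+)\int_0^\infty\frac{\langle|U|^p\rangle}{t^{2p}}dt\leq\int_0^\infty\langle|\Delta U|^p\rangle\,dt\,.
\label{per}
\end{equation}
By translation in $t$, mollification and Fatou's lemma, the Rellich inequality with constant $R_p(\R^N_+)$ extends to all compactly supported functions in $W^{2,p}(\R^N)$ that vanish for $t<0$. We apply it to $\varphi(x'/L)\chi(t/T)U(x)$. Here $0\neq\varphi\in C_c^\infty(\R^{N-1})$, and $\chi\in C_c^\infty(\R)$ equals $1$ on $[-1,1]$.

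Divide by $L^{N-1}\int|\varphi|^pdx'$ and let $L\to\infty$. The terms with derivatives of $\varphi$ disappear, and the integrals in $x'$ become means over a period. The terms with derivatives of $\chi$ are of size $O(1/T)$ on an interval of length $O(T)$. For $T>t_3$ they contribute $O(T^{1-p})$, so letting $T\to\infty$ gives (\ref{per}).

\smallskip
{\em Step 3: estimates.} The functions $f_0$ and $f_1$ live on disjoint intervals, and $\langle|\cos x_1|^p\rangle\leq3/8$ for $p\geq4$. Hence
\begin{equation}
\int_0^\infty\langle|\Delta U|^p\rangle\,dt\leq\log\frac{18}{5}+\frac38\log\frac{25}{2}<2.23\,.
\label{num}
\end{equation}
For $t_1\leq t\leq t_2$ we have
\[
u_0(t)=\frac{(t-t_1)^2}{2}\,,\qquad u_1(t)=\frac{e^t}{10}-\frac{e^{-t}}{8}\,.
\]
On the interval $[\log4,t_2]$ consider the function
\[
g(t)=u_0(t)+\frac{31}{32}u_1(t)-1.075\,\frac{t^2}{2}\,.
\]
We have $u_1(\log4)=0.36875$ and $u_1'(\log4)=0.43125$, so that
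\[
g(\log4)>0.6764+0.3572-1.0330>0\,,\qquad g'(\log4)>1.16+0.41-1.50>0\,.
\]
Since $u_1$ is increasing on this interval, $g''=\frac{31}{32}u_1-0.075>0$ there. Thus $g>0$ on $[\log4,t_2]$.

For $|x_1|\leq1/4$ we have $\cos x_1\geq31/32$. It follows that $U\geq1.075\,t^2/2$ whenever $|x_1|\leq1/4$ and $\log4\leq t\leq t_2$. Therefore
\begin{equation}
\int_0^\infty\frac{\langle|U|^p\rangle}{t^{2p}}dt\geq\frac{\log(9/8)}{4\pi}\Big(\frac{1.075}{2}\Big)^p>0.0093\,\Big(\frac{1.075}{2}\Big)^p.
\label{den}
\end{equation}
Combining (\ref{per}), (\ref{num}) and (\ref{den}) we get
\[
R_p(\R^N_+)\leq240\,\Big(\frac{2}{1.075}\Big)^p.
\]
Finally, $(Q/2)^p=(1-\frac1p)^p(1-\frac1{2p})^p$ increases with $p$ and exceeds $1/5$ at $p=10$. So $2^p\leq5Q^p$ for $p\geq10$, which gives the stated bound. The last assertion follows from $1.075^{100}>1380$. $\hfill\Box$

\medskip
{\bf Remark.} The following cases of (\ref{conj}) are not decided here. For a half-space, they are the exponents between $\max\{(5+\sqrt{33})/4,\,p_N\}$ and $100$. For a general convex domain, they are $1<p<2$ and $p_N<p<100$. We have no reason to think that any of the thresholds above is optimal. The value of $R_p(\R^N_+)$ for large $p$ also remains unknown. By Theorems \ref{thm:half} and \ref{thm:fail}, in every dimension,
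\[
\frac15\leq\liminf_{p\to\infty}\frac{R_p(\R^N_+)^{1/p}}{Q}\leq\limsup_{p\to\infty}\frac{R_p(\R^N_+)^{1/p}}{Q}\leq\frac{1}{1.075}\,.
\]

\end{document}
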